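\documentclass[12pt]{amsart}
\usepackage{enumerate,amssymb,geometry,stmaryrd,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\DeclareMathOperator{\carac}{char}
\DeclareMathOperator{\Hh}{H}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Mcc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{A}}
\newcommand{\Ec}{\mathscr{E}}
\newcommand{\Tc}{\mathscr{T}}
\newcommand{\mud}{{\mu_2}}
\newcommand{\inv}{\mathscr{O}(\mud)}
\newcommand{\invh}{\widetilde{\mathscr{O}}(\mud)}
\newcommand{\invp}{\widetilde{\mathscr{O}}(\mu_p)}
\newcommand{\lc}{\llbracket}
\newcommand{\rc}{\rrbracket}
\newcommand{\fgl}[1]{\langle #1 \rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
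\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}

\begin{document}

\title[The fixed locus filtration]{On the fixed locus filtration of the cobordism ring of involutions and $\mu_p$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a basis for the cobordism group of involutions of smooth projective $n$-folds whose fixed locus has dimension at most $d$, for all $n$ and $d$ and over every field. Such a description was available for $n\geq 3d$ and for $d\leq 1$, in characteristic not two. We determine the corresponding groups for actions of $\mu_p$, where $p$ is any odd prime invertible in the base field. We deduce that the class of an involution comes from actions of the multiplicative group exactly when its equivariant $\chi_y$-genus is constant, and we compute the cobordism ring of $\mu_2$-actions in characteristic two.
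\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

An involution of a closed $n$-manifold which does not bound fixes a submanifold of dimension at least $2n/5$. Boardman \cite{Boa} read this inequality off a description of the cobordism ring of involutions, filtered by the dimension of the fixed locus. The subject of this paper is the corresponding filtered ring in algebraic geometry.

This ring was introduced by Haution \cite{H1}. When $\mud$ acts on a smooth projective variety over a field $k$, the normal bundle to the fixed locus has a class in the cobordism ring $\Mcc$ of vector bundles. These classes generate a subring $\invh\subset\Mcc$. If $\carac k\neq2$, it is the quotient of the cobordism ring of involutions $\inv$ by the involutions without fixed points. Let $I_n(d)\subset\invh$ be the subgroup generated by the $n$-dimensional varieties whose fixed locus has dimension at most $d$. Let $v\in\Mcc$ be the class of the trivial line bundle over the point, and $t=v^{-1}$.

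\begin{theorem}[{\cite[(7.4.5), (7.5.1)]{H1}}]
\label{th:H}
Assume that $\carac k\neq2$. There are explicit classes $x_i\in I_i(\lfloor i/2\rfloor)$ for $i\geq1$, with $x_1=2v$, such that
\begin{equation}
\label{eq:bound}\tag{$*$}
\Zz[x_1,\ldots]\subset\invh\subset\Zz[t,x_1,\ldots]/(tx_1-2),
\end{equation}
and $I_n(d)\subset\Zz[x_1,\ldots]$ when $n\geq3d$.
\end{theorem}

Both inclusions in \eqref{eq:bound} are strict. For $n<3d$ the group $I_n(d)$ is computed in \cite{H1} only when $d\leq1$, and characteristic two is left open there. We remove both restrictions. For a partition $\alpha$, write $x_\alpha=\prod x_{\alpha_i}$, $|\alpha|=\sum\alpha_i$ and $\|\alpha\|=\sum\lfloor\alpha_i/2\rfloor$. Each element $y\in\Mcc$ of dimension $n$ is uniquely a sum $\sum c_\alpha v^{n-|\alpha|}x_\alpha$, where $c_\alpha\in\Zz$ and $\alpha$ has no part equal to $1$. We prove in \rref{th:basis}:

\begin{theorem}
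\label{th:A}
Let $k$ be any field, and $n,d\in\Nn$. Then $y\in I_n(d)$ if and only if $c_\alpha=0$ whenever $\|\alpha\|>d$, and $2^{n-|\alpha|}$ divides $c_\alpha$ whenever $|\alpha|<n$. If $n\geq2d$, the elements $x_1^{n-|\alpha|}x_\alpha$ (for $|\alpha|\leq n$) and $t^{|\alpha|-n}x_\alpha$ (for $|\alpha|>n$) with $\|\alpha\|\leq d$ form a basis of $I_n(d)$. If $n\leq2d$, the quotient $I_n(d)/I_n(d-1)$ is the whole cobordism group of vector bundles of rank $n-d$ over $d$-dimensional varieties.
\end{theorem}

So the upper bound in \eqref{eq:bound} is attained precisely in the range $n\geq2d$. We also give a basis when $n<2d$.\\

In \cite{H2}, Haution determined the nonequivariant classes of the varieties on which a diagonalisable $p$-group acts with a fixed locus of given dimension. He points out in \cite[\S1.3]{H2} that it is unclear whether the structure theory of \cite{H1} has an analogue for groups other than $\mud$. We obtain one for every group of prime order, and deduce Theorem \ref{th:A} from it.

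Let now $\Mcc$ and $I_n(d)$ refer to the group $\mu_p$, and set $\|\alpha\|=\sum\lfloor\alpha_i/p\rfloor$. Let $\Mcc_n(d)\subset\Mcc$ be the group of equivariant bundles of total dimension $n$ over bases of dimension at most $d$. Let $x_i\in I_i(\lfloor i/p\rfloor)$ be the classes of actions on polynomial generators of the Lazard ring modulo $p$. The main result is (see \rref{th:main}):

\begin{theorem}
\label{th:B}
Assume that $p=2$ or $\carac k\neq p$. For all $n,d\in\Nn$ we have $I_n(d)=\invp\cap\Mcc_n(d)$, and
\[
\Mcc_n(d)/I_n(d)=\bigoplus_\alpha\Big(\Zz/p^{\lceil(n-|\alpha|)/(p-1)\rceil}\Big)\cdot v^{n-|\alpha|}x_\alpha,
\]
where $\alpha$ runs over the partitions with no part equal to $p-1$ such that $|\alpha|<n$ and $\|\alpha\|\leq d$. The group $I_n(d)$ is generated by products, having a fixed locus of dimension at most $d$, of projective spaces and Milnor hypersurfaces with linear actions and (for $p$ odd) of cyclic covers of $\Pp^1$.
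\end{theorem}

In topology, a fixed component whose normal bundle bounds can be removed by cutting and pasting. This is not available for varieties, so the first equality has to be proved by constructing enough actions. We do so in \S\ref{sect:actions}, notably by fibring generators of the Lazard ring over varieties with finitely many fixed points. In \S\ref{sect:structure} we show that the $x_i$ form a regular system of parameters at a certain closed point. This bounds from above the index of the subgroup generated by our examples, and the bound agrees with the lower bound given by the localisation formula of \S\ref{sect:normal}.\\

By \cite[(7.5.4)]{H1}, classes in $I_n(d)$ come from $\Gm$-actions when $n\geq3d$. Theorem \ref{th:B} gives this for all $n$ and $d$. In the finer ring $\inv$ there is an obstruction, which we identify in \rref{th:Gm}.

\begin{theorem}
An element $x\in\inv$ of pure dimension comes from a virtual $\Gm$-action if and only if the virtual representations $\chi(x,\Omega^i)$ of $\mud$ are all multiples of the trivial character.
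\end{theorem}

In characteristic two, a $\mud$-action is a vector field, so that the ambient variety and the fixed locus have the same Euler number. We show in \rref{th:char2} that there is no other constraint.

\begin{theorem}
If $\carac k=2$, the ring $\inv$ is the graded subring of the corresponding ring in characteristic zero defined by the equation $\chi(X)=\chi(X^{\mud})$. It is generated by the $\Gm$-actions and one Enriques surface.
\end{theorem}

Let us mention the closest work in topology. Unitary $\Zz/p$-actions with isolated or low-dimensional fixed sets were studied by Conner--Floyd \cite{CF}, tom Dieck \cite{tD} and Kosniowski \cite{Ko74,Ko77}. Kosniowski \cite{Ko76} found generators of the unitary $\Zz/p$-bordism ring, involving Riemann surfaces, projective spaces and Milnor hypersurfaces. Presentations of that ring over the Lazard ring are due to Carlisle \cite{Car} for $p=2$ and to G\'omez Rend\'on \cite{GR} in general; they do not address the dimension of the fixed locus. The use of linear actions on Milnor hypersurfaces to minimise that dimension goes back to Boardman, and we follow \cite{H1,H2} on this point.

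As in \cite{H1}, our statements concern formal differences of varieties. We do not treat groups of composite order. For odd $p$, Theorem \ref{th:B} fails in characteristic $p$, see \rref{rem:charp}.

\numberwithin{theorem}{subsection}
\numberwithin{equation}{theorem}

\section{The normal bundle to the fixed locus}
\label{sect:normal}

We fix a field $k$ and a prime $p$. We write $G=\mu_p$, and $\sigma$ for its tautological character. A \emph{variety} is a smooth projective $k$-scheme, and a \emph{virtual} variety is a formal difference of such. Rings are graded by dimension. A partition $\alpha=(\alpha_1,\ldots,\alpha_l)$ has length $l(\alpha)=l$, and we set
\[
|\alpha|=\sum_i\alpha_i,\qquad\|\alpha\|=\sum_i\lfloor\alpha_i/p\rfloor,\qquad x_\alpha=\prod_ix_{\alpha_i}.
\]
References to \cite{H1} follow the numbering of the arXiv version.

\subsection{The ring \texorpdfstring{$\Mcc$}{M}}

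\begin{para}
\label{p:Laz}
We use the oriented cohomology theory $\Hh=\underline{K}$ of \cite[(1.1.1), (1.2.5)]{H1}, a twist of $K$-theory satisfying the localisation axiom. For a variety $X$ and $y\in\Hh(X)$, we write $\lc y\rc\in\Hh(k)$ for the pushforward of $y$, and $\lc X\rc=\lc1\rc$. The class $\lc X\rc$ is equivalent to the collection of Chern numbers of $X$. These classes generate a copy of the Lazard ring $\Laz$, which is a direct summand of the torsion-free group $\Hh(k)$ \cite[6.2, 7.16, 8.2]{Mer}.

If $y$ is a polynomial in Chern classes of vector bundles, then $\lc y\rc\in\Laz$. (See \cite[9.10]{Mer}. One may extend $k$, reduce to very ample line bundles by Quillen's formula \cite[(3.2.4)]{H1}, and apply Bertini's theorem.)
\end{para}

\begin{para}
\label{p:omega}
Let $c_{(i)}$ be the additive Chow-valued characteristic class sending a line bundle $L$ to $c_1(L)^i$, and $c_{(i)}(X)=-\deg c_{(i)}(T_X)$. For $i\geq1$ let
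\[
\omega_i=\gcd_{1\leq a\leq(i+1)/2}\binom{i+1}{a}.
\]
This is $q$ if $i+1$ is a power of a prime $q$, and $1$ otherwise. Elements $\ell_i\in\Laz_i$ are polynomial generators of $\Laz$ if and only if $c_{(i)}(\ell_i)=\pm\omega_i$ for all $i$ \cite[II, \S7]{Ada}. We fix such generators with $c_{(i)}(\ell_i)=\omega_i$.

We call $y\in\Laz_i$, or its class modulo $p$, a \emph{$p$-generator} if $c_{(i)}(y)/\omega_i$ is prime to $p$. Any sequence of $p$-generators, one in each dimension, generates $\Laz/p$ as a polynomial algebra.
\end{para}

\begin{para}
\label{p:M}
Let $\Mcc$ be the polynomial $\Laz$-algebra in the variables $a_{i,j}$, for $i\in\Nn$ and $j\in\Fp^\times$. We write $v_j=a_{0,j}$ and $v=v_1$. We bigrade $\Mcc$ by \emph{dimension} and \emph{base dimension}, so that $\ell_i\in\Mcc_{i,i}$ and $a_{i,j}\in\Mcc_{i+1,i}$. We set
\[
\Mcc_n=\bigoplus_e\Mcc_{n,e},\qquad\Mcc_n(d)=\bigoplus_{e\leq d}\Mcc_{n,e}.
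\]
Let $C=\Zz[v_j,\,j\in\Fp^\times]$ be the subring of base dimension zero, and $\fa\subset\Mcc$ the ideal generated by the elements of positive base dimension.

Let $F$ be a variety with the trivial action, and $N=\bigoplus_{j\neq0}N_j\sigma^j$ an equivariant vector bundle over $F$. We set
\[
\lc N\to F\rc=\Big\lc\prod_j\prod_z\Big(\sum_ia_{i,j}z^i\Big)\Big\rc\in\Mcc,
\]
where $z$ runs over the Chern roots of $N_j$. This class encodes the mixed Chern numbers of $T_F$ and the $N_j$. For $p=2$ we recover the ring $\Mcc$ of \cite[\S1.4]{H1}, where $a_{i,1}$ is denoted $va_i$. If $F$ has pure dimension $d\geq1$ and $N_j$ has rank $r_j$, then
\begin{equation}
\label{eq:indec}
\lc N\to F\rc=\Big(\prod_jv_j^{r_j}\Big)\Big(\frac{c_{(d)}(F)}{\omega_d}\ell_d+\sum_j\deg c_{(d)}(N_j)\frac{a_{d,j}}{v_j}\Big)\mod\fa^2.
\end{equation}
\end{para}

\begin{definition}
The fixed locus $X^G$ of a $G$-variety $X$ is smooth. We denote by $N_X$ its normal bundle, and set $\nu(X)=\lc N_X\to X^G\rc$. This is additive and multiplicative in $X$. The elements $\nu(X)$ generate a subring $\invp\subset\Mcc$. Those for which $X$ has pure dimension $n$ and $\dim X^G\leq d$ generate a subgroup $I_n(d)\subset\Mcc_n(d)$.
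\end{definition}

\subsection{The ring \texorpdfstring{$A$}{A}}

\begin{para}
Denote by $+_{\Hh}$ the formal group law and by $\fgl{j}$ the formal multiplication by $j$. Let $\Laz[[t]]$ be the graded power series ring, where $t$ has dimension $-1$. Put $h=\fgl{p}(t)/t$ and $\Rc=\Laz[[t]]/h$. Since $h=p\bmod t$ and $\Laz$ is torsion-free, the element $t$ is a nonzerodivisor in $\Rc$, and $\Rc/t=\Laz/p$.

We filter the ring $A=\Rc_0$ by the ideals $A^{(n)}=t^n\Rc_n$, so that
\[
\bigoplus_{n\in\Nn}A^{(n)}/A^{(n+1)}=\Laz/p.
\]
The \emph{symbol} of an element of $A^{(n)}$ is its image in $\Laz_n/p$. Note that $\Rc[t^{-1}]_n=t^{-n}A$.
\end{para}

The first part of the next lemma is a form of the classical computation of the bordism of free $\Zz/p$-actions, see \cite{CF}.

\begin{lemma}
\label{lemm:A}
For $i\geq1$, let $\xi_i\in A^{(i)}$ be an element whose symbol is a $p$-generator. Let $n\in\Nn$.
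\begin{enumerate}[(i)]
\item The group $A/A^{(n)}$ is the direct sum of the cyclic groups generated by the $\xi_\alpha$, where $|\alpha|<n$ and $\alpha$ has no part equal to $p-1$. The order of $\xi_\alpha$ is $p^{\lceil(n-|\alpha|)/(p-1)\rceil}$.
\item If $n\geq1$, then $\xi_1,\ldots,\xi_{n-1}$ form a basis of the $\Fp$-vector space
\[
Q_n=A^{(1)}/\big((A^{(1)})^2+A^{(n)}\big).
\]
For $m\geq1$, the image of $A^{(m)}$ in $Q_n$ is spanned by the $\xi_i$ with $m\leq i<n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\fgl{p}(t)=\sum u_it^i$. Modulo $p$ this is a power series in $t^p$, so that $u_i\in p\Laz$ for $i<p$. Under the embedding $\Laz\subset\Zz[b_1,\ldots]$ given by the Chern numbers, we have $\fgl{p}(t)=\exp(p\exp^{-1}(t))$, where $\exp(t)=t+\sum b_it^{i+1}$. Hence $c_{(p-1)}(u_p)=p^p-p$, and $u_p$ is a $p$-generator. The relation $h=0$ now shows that $p\in A^{(p-1)}$, with symbol $-u_p$.

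Therefore the elements $p^s\xi_\alpha$, where $\alpha$ has no part $p-1$ and $s(p-1)+|\alpha|=i$, form a basis of $A^{(i)}/A^{(i+1)}$. So the direct sum described in (i) maps onto $A/A^{(n)}$, and both groups have the same order. This proves (i).

By (i), the ring $A/A^{(n)}$ is the quotient of $\Zz[X_i,\,i\neq p-1]$ by the elements $p^sX_\alpha$ with $s(p-1)+|\alpha|\geq n$, and $A^{(1)}$ corresponds to the ideal generated by $p$ and the $X_i$. Thus $\dim Q_n=n-1$. Statement (ii) follows, because $A^{(i)}\subset\Zz\xi_i+(A^{(1)})^2+A^{(i+1)}$ for $i\geq1$.
\end{proof}

\subsection{Integrality}

\begin{para}
For $j\in\Fp^\times$, the element $\fgl{j}(t)\in\Rc$ is the product of $t$ with a unit, since $t=\fgl{j^{-1}}(\fgl{j}(t))$. We define a morphism of graded $\Laz$-algebras $g\colon\Mcc\to\Rc[t^{-1}]$ by
\[
\sum_ig(a_{i,j})z^i=(\fgl{j}(t)+_{\Hh}z)^{-1}.
\]
Setting $\rho(y)=t^ng(y)$ for $y\in\Mcc_n$, we obtain a ring morphism $\rho\colon\Mcc\to A$. We have $\rho(v)=1$, and $\rho(v_j)=j^{-1}$ in $A/A^{(1)}=\Fp$.
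\end{para}

For $p=2$ the next statement is contained in \cite[\S6.2]{H1}. The proof is the usual concentration argument.

\begin{proposition}
\label{prop:int}
If $X$ is a $G$-variety of pure dimension $n$, then $\rho(\nu(X))$ belongs to $A^{(n)}$, and its symbol is $\lc X\rc\bmod p$.
\end{proposition}
\begin{proof}
We use the theory $\Hh_G(X)=\lim_m\Hh(X_m)$, where $X_m=(X\times(\sigma^{\oplus m}-0))/G$. By \cite[(2.1.14)]{H1} we have $\Hh_G(k)=\Hh(k)[[t]]/\fgl{p}(t)$, with $t=c_1(\sigma)$.

Let $i\colon X^G\to X$ be the immersion and $U$ its complement. Since $G$ acts freely on $U$, the line bundle $\sigma$ over $U_m$ is pulled back from $U/G$. So $t^a=0$ in $\Hh(U_m)$ for some $a$ independent of $m$. By the localisation axiom, we may write $t^a=i_*(y_m)$ in $\Hh(X_m)$.

The top Chern class $e\in\Hh_G(X^G)$ of $N_X$ is, on each component, a product of elements $\fgl{j}(t)$ plus a nilpotent element. Hence $ec=t^b$ for some $c\in\Hh_G(X^G)$ and $b\in\Nn$. The self-intersection formula gives $t^a=ey_m$, so that $t^ac=t^by_m$. Therefore $t^{a+b}=i_*(t^ac)$ in each $\Hh(X_m)$. Pushing forward to the point, we find that the equivariant class $\lc X\rc_G$ is equal to $\lc e^{-1}\rc_G=g(\nu(X))$ in $\Hh_G(k)[t^{-1}]$.

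The element $t$ is a nonzerodivisor in $\Rc'=\Hh(k)[[t]]/h$, so that $\Rc'\subset\Hh_G(k)[t^{-1}]$. The image of $\lc X\rc_G$ lies in $\Rc'$, and reduces to $\lc X\rc$ in $\Rc'/t=\Hh(k)/p$. Write $g(\nu(X))=t^{-s}y$, with $y\in\Rc$ and $s\in\Nn$ minimal. If $s>0$, then $y$ vanishes in $\Hh(k)/p$. It then vanishes in $\Laz/p$ by \rref{p:Laz}, so that $y\in t\Rc$, a contradiction. Thus $g(\nu(X))\in\Rc_n$, and its class in $\Laz/p\subset\Hh(k)/p$ is $\lc X\rc$.
\end{proof}

\section{Actions on cobordism generators}
\label{sect:actions}

From now on we assume that $p=2$ or $\carac k\neq p$.

\subsection{Basic varieties}

\begin{para}
\label{p:linear}
Let $V,W$ be representations of $G$, and $V_i,W_i$ their components of weight $i\in\Fp$. The space of lines $\Pp(V)$ has fixed locus $\bigsqcup_i\Pp(V_i)$. An invariant pairing inducing an injection $V\to W^\vee$ defines a \emph{Milnor hypersurface}
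\[
H(V,W)\subset\Pp(V)\times\Pp(W),
\]
which is a projective bundle over $\Pp(V)$. Its fixed locus consists of the hypersurfaces $H(V_i,W_{-i})$ and of the products $\Pp(V_i)\times\Pp(W_j)$ for $i+j\neq0$. We call the $G$-varieties $\Pp(V)$ and $H(V,W)$ \emph{linear}.
\end{para}

\begin{para}
\label{p:cn}
We have $c_{(m)}(\Pp^m)=-m-1$. Let now $Y_1,Y_2$ be varieties of dimensions $a,b\geq2$, with divisor classes $\xi,\eta$ such that $\deg\xi^a=\deg\eta^b=1$. Let $X\subset Y_1\times Y_2$ be a smooth divisor of class $\xi+\eta$, and $m=a+b-1$. Since $m>a,b$, we have $c_{(m)}(T_{Y_1\times Y_2})=0$, whence
\[
c_{(m)}(X)=\deg(\xi+\eta)^{m+1}=\binom{m+1}{a}.
\]
This applies in particular to Milnor hypersurfaces.
\end{para}

\begin{para}
\label{p:curves}
Assume that $p$ is odd, and let $0<a,b<p$ with $a+b\neq p$. The smooth projective model of the curve $y^p=z^a(z-1)^b$ is defined over the prime field. Let $G$ act on it by scaling $y$. The fixed points are the three rational points above $z=0,1,\infty$, where $y$ has valuations $a,b,-a-b$. For a suitable normalisation of the action, the tangent weights are thus $1/a,1/b,-1/(a+b)$.
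\end{para}

\begin{definition}
\label{def:S}
A $G$-variety $X$ is \emph{basic of level $d$} if it is linear or one of the curves of \rref{p:curves}, and satisfies $\dim X^G\leq d$ and $\dim X<p(d+1)$. We let $S_n(d)\subset I_n(d)$ be the subgroup generated by the elements $\nu(X_1\times\cdots\times X_s)$, where $X_i$ is basic of level $d_i$, and $\sum\dim X_i=n$ and $\sum d_i\leq d$.

We denote by $\bar S_{n,d}$ the image of $S_n(d)$ under the projection $\Mcc_n(d)\to\Mcc_{n,d}$. These groups form a bigraded subring of $\Mcc$.
\end{definition}

\begin{para}
\label{p:D}
For $j\in\Fp^\times$, choose an integer $j^*$ representing $j^{-1}$, with $1^*=1$. Let $D\subset C_1$ be the subgroup of index $p$ with basis $pv$ and $w_j=v_j-j^*v$ for $j\neq1$. It consists of the sums $\sum c_jv_j$ such that $\sum c_j/j=0$ in $\Fp$. The image of $D$ in the ring $R_0=C/(v-1)$ generates a maximal ideal $\fm$, which is the kernel of $\rho\colon R_0\to A/A^{(1)}$.

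For $m\geq s\geq0$, the group $D^sC_{m-s}$ is spanned by the elements $p^{\max(0,s-b)}v^{m-b}w$, where $w$ is a monomial of degree $b\leq m$ in the $w_j$. Hence setting $v=1$ gives an isomorphism
\begin{equation}
\label{eq:D}
C_m/D^sC_{m-s}\simeq R_0/\fm^s.
\end{equation}
In particular, for $m\geq1$ the group $C_m/DC_{m-1}$ has order $p$, and is generated by any monomial in the $v_j$.
\end{para}

\begin{lemma}
\label{lemm:D}
We have $D\subset S_1(0)$.
\end{lemma}
\begin{proof}
Write $e_a=v_{1/a}$. Linear actions on $\Pp^1$ give the elements $e_a+e_{-a}$, and the curves of \rref{p:curves} give $e_a+e_b+e_{-a-b}$. All these lie in $D$. Modulo them we have $e_a=ae_1$ for $0<a<p$, and $pe_1=0$. So they generate a subgroup of index at most $p$ in $C_1$, which must be $D$.
\end{proof}

\subsection{Normal bundles of small rank}

\begin{lemma}
\label{lemm:indec}
If $1\leq d\leq n\leq pd$, then $\bar S_{n,d}$ maps onto
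\[
L_{n,d}=(\fa/\fa^2)_{n,d}=C_{n-d}\,\ell_d\oplus\bigoplus_jC_{n-d-1}\,a_{d,j}.
\]
\end{lemma}
\begin{proof}
We argue by induction on $n$. For $n=d$, use the trivial actions on $\Pp^d$ and on Milnor hypersurfaces, together with \rref{p:omega} and \rref{p:cn}. Assume that $n>d$. By \rref{lemm:D} and induction, the image $E$ of $\bar S_{n,d}$ contains $DL_{n-1,d}$.

Fix $j\in\Fp^\times$. As $1\leq n-d\leq(p-1)d$, we may choose integers $r_i\in[0,d]$ for $i\in\Fp^\times$, with sum $n-d$ and $r_j\geq1$. Let $W=(d+1)\sigma^0\oplus\bigoplus r_i\sigma^i$. The linear varieties $\Pp(W)$ and $H(\sigma^0\oplus\sigma^{-j},W)$ have dimension $n$. Each has a fixed component $\Pp^d$, and all its other fixed components have smaller dimension.

For the first variety, the normal bundle to $\Pp^d$ is $\bigoplus r_i\Oc(1)\sigma^i$. For the second, the component is $\Pp(\sigma^{-j})\times\Pp(W_0)$, and the class of its normal bundle is $\sigma^j+\sum r_i\Oc(1)\sigma^i-\Oc(1)\sigma^j$. By \eqref{eq:indec}, the difference of the two varieties gives the element $v_j^{-1}(\prod v_i^{r_i})a_{d,j}\in E$. In view of \rref{p:D}, it follows that $C_{n-d-1}a_{d,j}\subset E$.

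By \rref{p:D} again, it remains to find an element of $E$ whose $\ell_d$-coefficient is a monomial multiplied by an integer prime to $p$. Choose $1\leq a\leq b$ with $a+b=d+1$ such that $\binom{d+1}{a}/\omega_d$ is prime to $p$. If $a=1$, then $\Pp(W)$ provides such an element. Otherwise, put $s_i=\min(r_i,b)$, so that $r_i-s_i\leq a-1$ and $r_i-s_i\leq s_i$. Consider
\[
H\Big((a+1)\sigma^0\oplus\bigoplus_i(r_i-s_i)\sigma^{-i},\ (b+1)\sigma^0\oplus\bigoplus_is_i\sigma^i\Big).
\]
It has dimension $n$, and its fixed locus has dimension $d$. The $d$-dimensional fixed components are a Milnor hypersurface in $\Pp^a\times\Pp^b$ and possibly some copies of $\Pp^a\times\Pp^{b-1}$. Since $c_{(d)}(\Pp^a\times\Pp^{b-1})=0$, we conclude by \rref{p:cn} and \eqref{eq:indec}.
\end{proof}

\begin{proposition}
\label{prop:small}
If $n\leq pd$, then $\bar S_{n,d}=\Mcc_{n,d}$.
\end{proposition}
\begin{proof}
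The case $d=0$ is clear. Consider a monomial in $\Mcc_{n,d}$ having $s\geq1$ factors among the variables $\ell_i,a_{i,j}$ with $i\geq1$. Each such variable has dimension at most $pi$. By distributing the factors $v_j$, we may write the monomial as a product of $s$ monomials, each lying in some $L_{n',d'}$ with $n'\leq pd'$. By \rref{lemm:indec}, it is congruent modulo $\fa^{s+1}$ to an element of $\bar S_{n,d}$. As $\fa^{d+1}\cap\Mcc_{n,d}=0$, the statement follows by descending induction on $s$.
\end{proof}

\subsection{Fibred generators}

\begin{proposition}
\label{prop:fibred}
Let $pd\leq n\leq m<p(d+1)$, and assume that $n\geq2$ or $n=m=1$. Then there is a $G$-variety $X$ of pure dimension $m$ such that $\dim X^G\leq d$, the class $\lc X\rc$ is a $p$-generator, and $\nu(X)\in C_{m-n}S_n(d)$.
\end{proposition}
\begin{proof}
Put $r=m-n$, so that $r<p$. We will construct $X$ together with a smooth equivariant morphism to an $r$-dimensional $G$-variety $B$, such that $B^G$ is a finite set of rational points, over which the fibres $X_b$ are linear. These fibres are then basic of level $d$, and
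\[
\nu(X)=\sum_{b\in B^G}\lc T_bB\to b\rc\,\nu(X_b)\in C_rS_n(d).
\]

Let $V'\subset V$ be representations such that the weights of $V/V'$ are distinct. Denote by $\widetilde\Pp(V)\subset\Pp(V)\times\Pp(V/V')$ the blow-up of $\Pp(V')$ in $\Pp(V)$. It is a projective bundle over $\Pp(V/V')$, with fibres of the form $\Pp(V'\oplus\sigma^c)$ over the finitely many fixed points.

Given a hypersurface $H(V,W)$, let $\widetilde H$ be its inverse image in $\widetilde\Pp(V)\times\Pp(W)$. This is a projective bundle over $\widetilde\Pp(V)$. Hence it is smooth over $\Pp(V/V')$, with fibres $H(V'\oplus\sigma^c,W)$ over the fixed points. We have $\dim\widetilde H^G\leq\dim H(V,W)^G$. If $\dim V\geq3$, then $\widetilde H$ and $H(V,W)$ have the same number $c_{(i)}$ in their common dimension $i$, by \rref{p:cn}.

\emph{Case 1: $m=pd+p-1$ and $d\geq1$.} Choose $1\leq a\leq b$ with $a+b=d+1$ such that $\binom{d+1}{a}/\omega_d$ is prime to $p$. The integers $\binom{m+1}{pa}$ and $\binom{d+1}{a}$ have the same $p$-adic valuation by Kummer's theorem, and so do $\omega_m$ and $\omega_d$. Let $V$, resp.\ $W$, be the sum of $\sigma^0$ and $a$, resp.\ $b$, copies of the regular representation. Then $H(V,W)$ is a $p$-generator of dimension $m$, and its fixed locus has dimension $d$ by \rref{p:linear}. Choose $V'$ so that $V/V'$ has $r+1$ distinct weights, and take $X=\widetilde H$.

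In the remaining cases, either $m+1$ is prime to $p$, or $m=p-1$.

\emph{Case 2: $r=0$.} Take $X=\Pp(\bigoplus_{c=0}^m\sigma^c)$. Each weight has multiplicity at most $d+1$, and $(m+1)/\omega_m$ is prime to $p$.

\emph{Case 3: $r\geq1$.} Then $m\geq3$, the integer $m$ is prime to $p$, and $p$ is odd. Hence $\binom{m+1}{2}/\omega_m$ is prime to $p$. Let
\[
V=\sigma^0\oplus\sigma^{-1}\oplus\sigma^{-2},\qquad W=\bigoplus_{c=0}^{m-1}\sigma^c,\qquad W'=\bigoplus_{c=0}^n\sigma^c,
\]
where $V$ is paired with the first three summands of $W$. Then $H(V,W)$ is a $p$-generator of dimension $m$, whose fixed locus has dimension at most $d$. If $r=1$, take $X=\widetilde H$ with $\dim V/V'=2$.

If $r\geq2$, then $W/W'$ has $r-1$ distinct weights. Let $X$ be the inverse image of $H(V,W)$ in $\Pp(V)\times\widetilde\Pp(W)$. As $n\geq2$, the map $V\to W'^\vee$ is injective, so that $X$ is a $\Pp^n$-bundle over $B=\Pp(V)\times\Pp(W/W')$. We have $\dim X^G\leq d$, and $c_{(m)}(X)=\binom{m+1}{2}$ by \rref{p:cn}.
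\end{proof}

\begin{definition}
A family $x_i\in I_i(\lfloor i/p\rfloor)$, for $i\geq1$, is \emph{admissible} if the symbol of each $\rho(x_i)\in A^{(i)}$ is a $p$-generator.
\end{definition}

Admissible families exist by \rref{prop:int} and the case $n=m$ of \rref{prop:fibred}.

\section{The structure of \texorpdfstring{$\invp$}{the ring of fixed data}}
\label{sect:structure}

We fix an admissible family $(x_i)$.

\subsection{A system of parameters}

\begin{para}
Let $R=\Mcc/(v-1)=\bigoplus_dR_d$, graded by base dimension. Consider the homogeneous maximal ideal $\fn=\fm\oplus\bigoplus_{d>0}R_d$, and write $\fn/\fn^2=\bigoplus_dU_d$. Thus $U_0=\fm/\fm^2$, and for $d\geq1$ the $\Fp$-vector space $U_d$ has the basis $\ell_d,a_{d,1},\ldots,a_{d,p-1}$.

Let $y\in I_n(d)$ with $n\geq1$. Its component in $R_d$ belongs to $\fn$; for $d=0$ this follows from \rref{prop:int} and \rref{p:D}. We denote by $\theta_d(y)\in U_d$ the class of this component.
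\end{para}

\begin{proposition}
\label{prop:param}
Let $d\in\Nn$ and $q=p(d+1)$.
\begin{enumerate}[(i)]
\item The elements $\theta_d(x_i)$, for $\max(1,pd)\leq i<q$, form a basis of $U_d$.
\item If $\max(1,pd)\leq n\leq i<q$, then $\theta_d(x_i)\in\theta_d(S_n(d))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P\subset R$ be the subring generated by $R_0,\ldots,R_d$. It is a polynomial ring over $\Zz$ in $q-2$ variables. Let $\fp$ be the kernel of $\rho\colon P\to A/A^{(1)}=\Fp$, so that $\dim\fp/\fp^2=q-1$. The elements $x_1,\ldots,x_{q-1}$ lie in $\fp$, and by \rref{lemm:A} they are mapped by $\rho$ to a basis of $Q_q$. Therefore $\rho$ induces an isomorphism $\fp/\fp^2\simeq Q_q$, and these elements form a basis of $\fp/\fp^2$. When $d=0$ we have $\fp=\fm$, and (i) follows.

Let $d\geq1$. Taking the partial derivatives with respect to $\ell_d,a_{d,1},\ldots,a_{d,p-1}$ modulo $\fp$ defines a surjection $\partial\colon\fp/\fp^2\to U_d$. An element $y\in I_n(d)$ with $n\geq1$ has the form $f\ell_d+\sum f_ja_{d,j}+y'$ in $P$, where $f,f_j\in R_0$ and $y'$ does not involve these variables. As $\fp\cap R_0=\fm$, we get $\partial(y)=\theta_d(y)$. In particular $\partial(x_i)=0$ for $i<pd$. The $p$ remaining vectors therefore span $U_d$, which proves (i).

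If $n=1$, then $d=0$, and (ii) follows from \rref{lemm:D}, since $D$ generates $\fm$. Assume that $n\geq2$. The span of $x_n,\ldots,x_{q-1}$ in $\fp/\fp^2\simeq Q_q$ is the image of $A^{(n)}$ by \rref{lemm:A}, so it does not depend on the admissible family. Neither does the span of $\theta_d(x_n),\ldots,\theta_d(x_{q-1})$. By \rref{prop:fibred}, we may thus assume that $x_i\in C_{i-n}S_n(d)$ for $n\leq i<q$. Since $C$ acts on $U_d$ through $R_0/\fm=\Fp$, we obtain (ii).
\end{proof}

\subsection{The main theorem}

\begin{lemma}
\label{lemm:index}
The index of $\bar S_{n,d}$ in $\Mcc_{n,d}$ is at most $p^c$, where $c$ is the number of partitions $\alpha$ such that $|\alpha|<n$ and $\|\alpha\|=d$.
\end{lemma}
\begin{proof}
By \rref{prop:small} we may assume that $s=n-pd$ is positive. By \rref{prop:small} and \rref{lemm:D}, the group $\bar S_{n,d}$ contains $D^s\Mcc_{pd,d}$. The $C$-module $\bigoplus_m\Mcc_{m,d}$ is free on monomials of dimensions at most $2d\leq pd$. Hence \eqref{eq:D} gives
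\[
\Mcc_{n,d}/D^s\Mcc_{pd,d}\simeq R_d/\fm^sR_d.
\]
So $E=\Mcc_{n,d}/\bar S_{n,d}$ is the quotient of $R_d$ by $\fm^sR_d$ and the image of $\bar S_{n,d}$. Let $E^l\subset E$ be the image of $R_d\cap\fn^l$. It vanishes for $l\geq s+d$.

Let $\bar x_i$ be the component of $x_i$ in $R_{\lfloor i/p\rfloor}$. By \rref{prop:param}(i), the $\bar x_i$ form a homogeneous basis of $\fn/\fn^2$. Thus $E^l/E^{l+1}$ is an $\Fp$-vector space spanned by the $\bar x_\alpha$ with $l(\alpha)=l$ and $\|\alpha\|=d$. It suffices to prove that such an element vanishes in $E^l/E^{l+1}$ when $|\alpha|\geq n$.

If $\alpha$ has at least $s$ parts smaller than $p$, then $\bar x_\alpha\in\fm^sR_d$. Otherwise, put $d_i=\lfloor\alpha_i/p\rfloor$. Then
\[
\sum_i\max(1,pd_i)<pd+s=n\leq|\alpha|,
\]
so we may find integers $n_i$ with sum $n$ such that $\max(1,pd_i)\leq n_i\leq\alpha_i$. By \rref{prop:param}(ii), there are elements of $\bar S_{n_i,d_i}$ whose images in $R$ are congruent to $\bar x_{\alpha_i}$ modulo $\fn^2$. Their product lies in $\bar S_{n,d}$, and is congruent to $\bar x_\alpha$ modulo $\fn^{l+1}$.
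\end{proof}

\begin{theorem}
\label{th:main}
Assume that $p=2$ or $\carac k\neq p$. For all $n,d\in\Nn$, we have
\[
S_n(d)=I_n(d)=\invp\cap\Mcc_n(d)=\{y\in\Mcc_n(d)\mid\rho(y)\in A^{(n)}\}.
\]
The group $\Mcc_n(d)/I_n(d)$ is the direct sum of the cyclic groups generated by the elements $v^{n-|\alpha|}x_\alpha$, where $\alpha$ has no part equal to $p-1$, and $|\alpha|<n$ and $\|\alpha\|\leq d$. Such an element has order $p^{\lceil(n-|\alpha|)/(p-1)\rceil}$.
\end{theorem}
\begin{proof}
Each of the four groups is contained in the next one, the last inclusion being \rref{prop:int}. Let $K$ be the last group. Let $c$ be the number of all partitions $\alpha$ with $|\alpha|<n$ and $\|\alpha\|\leq d$. Filtering by base dimension and applying \rref{lemm:index}, we see that $S_n(d)$ has index at most $p^c$ in $\Mcc_n(d)$.

On the other hand, $\rho$ embeds $\Mcc_n(d)/K$ into $A/A^{(n)}$. By \rref{lemm:A}(i), the elements $v^{n-|\alpha|}x_\alpha$ of the statement generate in $\Mcc_n(d)/K$ a direct sum of cyclic groups of the indicated orders. Adding parts equal to $p-1$ to a partition $\alpha$ does not change $\|\alpha\|$, and there are $\lceil(n-|\alpha|)/(p-1)\rceil$ ways of doing so while keeping the sum of the parts below $n$. So this direct sum has order $p^c$. It follows that it is all of $\Mcc_n(d)/K$, and that $S_n(d)=K$.
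\end{proof}

Since $\Mcc$, $A$ and $\rho$ are defined in terms of the universal formal group law, we deduce:

\begin{corollary}
\label{cor:indep}
The subgroups $I_n(d)\subset\Mcc$ do not depend on the field $k$ (of characteristic $\neq p$ if $p$ is odd).
\end{corollary}

The next statement extends to all primes the divisibility assertions of \cite[(7.5.1), (8.2.3)]{H1}.

\begin{corollary}
Let $\mathfrak{i}\subset\invp$ be the ideal generated by the groups $I_m(0)$ for $m\geq1$, and let $q\in\Nn$. If $n>(2p-1)d+(p-1)q$, then $I_n(d)\subset\mathfrak{i}^{q+1}$, and this bound is optimal. In this range, every $G$-variety $X$ of pure dimension $n$ with $\dim X^G\leq d$ satisfies
\[
\sum_F\Big(\prod_j(j^*)^{r_j(F)}\Big)\lc F\rc\in p^{q+1}\Laz,
\]
where $F$ runs over the fixed components, and $r_j(F)$ is the rank of the part of weight $j$ of $N_X|_F$.
\end{corollary}
\begin{proof}
A basic variety of level $e\geq1$ has dimension at most $(2p-1)e$, and one of level zero has dimension at most $p-1$. So each product generating $S_n(d)=I_n(d)$ has more than $q$ factors of level zero and positive dimension.

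If $n=(2p-1)d+(p-1)q$, consider $x_{2p-1}^dx_{p-1}^q\in I_n(d)$. Its component in $R_d$ does not lie in $\fn^{d+q+1}$, by \rref{prop:param}(i). Since $\mathfrak{i}$ maps into $\fm R$, this element does not belong to $\mathfrak{i}^{q+1}$.

Finally, the $\Laz$-algebra morphism $\Mcc\to\Laz$ given by $v_j\mapsto j^*$ and $a_{i,j}\mapsto0$ for $i\geq1$ sends $\mathfrak{i}$ into $p\Laz$, and $\nu(X)$ to the displayed sum.
\end{proof}

\begin{remark}
\label{rem:charp}
If $\carac k=p$, a nontrivial $G$-action is given by a nonzero vector field, and a connected curve on which such a field has a zero has genus zero. Then $I_1(0)$ is generated by the elements $v_j+v_{-j}$, and has infinite index in $C_1$ when $p$ is odd. So the hypothesis of \rref{th:main} is necessary.
\end{remark}

\section{Involutions}

In this section $p=2$, and the field $k$ is arbitrary.

\subsection{An explicit basis}

\begin{para}
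\label{p:xi}
We take for $x_i$ the classes constructed in \cite[\S5]{H1}, where no assumption is made on $k$. This family is admissible \cite[(5.1.18), (5.1.19)]{H1}, with $x_1=2v$ and $x_2=\lc\Pp^1\rc v+a_{1,1}+v^2$. By \cite[(5.3.3)]{H1}, every element of dimension $n$ in $\Mcc[v^{-1}]$ is uniquely of the form
\[
y=\sum_\alpha c_\alpha v^{n-|\alpha|}x_\alpha\qquad(c_\alpha\in\Zz),
\]
where $\alpha$ has no part equal to $1$. Moreover $y$ has base dimension at most $d$ if and only if $c_\alpha=0$ whenever $\|\alpha\|>d$. We write $t=v^{-1}$.
\end{para}

\begin{para}
\label{p:yz}
For $i\geq1$, the proof of \rref{lemm:indec} provides elements $y_{i,r}\in S_{i+r}(i)$ for $0\leq r\leq i$, and $z_{i,r}\in S_{i+r}(i)$ for $1\leq r\leq i$, whose images in $L_{i+r,i}$ are $v^r\ell_i$ and $v^{r-1}a_{i,1}$.

Let $\beta,\gamma$ be partitions, and $e=|\beta|+|\gamma|$. If $e+l(\gamma)\leq n\leq2e$, we choose integers $0\leq r_i\leq\beta_i$ and $1\leq s_j\leq\gamma_j$ with total sum $n-e$, and set
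\[
w_n(\beta,\gamma)=\prod_iy_{\beta_i,r_i}\prod_jz_{\gamma_j,s_j}\in I_n(e).
\]
\end{para}

\begin{theorem}
\label{th:basis}
Let $n,d\in\Nn$.
\begin{enumerate}[(i)]
\item An element $y\in\Mcc_n$ belongs to $I_n(d)$ if and only if $c_\alpha=0$ whenever $\|\alpha\|>d$, and $c_\alpha\in2^{n-|\alpha|}\Zz$ whenever $|\alpha|<n$.
\item If $n\leq2d$, then $I_n(d)/I_n(d-1)\simeq\Mcc_{n,d}$.
\item A basis of $I_n(d)$ is given by the elements
\[
x_1^{n-|\alpha|}x_\alpha\ \text{ for }|\alpha|\leq n,\qquad t^{|\alpha|-n}x_\alpha\ \text{ for }|\alpha|>n,
\]
where $\alpha$ has no part equal to $1$ and $\|\alpha\|\leq\min(d,n/2)$, together with the elements $w_n(\beta,\gamma)$ such that $n/2<|\beta|+|\gamma|\leq\min(d,n-l(\gamma))$.
\end{enumerate}
\end{theorem}
\begin{proof}
The morphism $\rho$ extends to $\Mcc[v^{-1}]$, and $\rho(y)=\sum c_\alpha\rho(x_\alpha)$. So (i) follows from \rref{th:main}, \rref{p:xi} and \rref{lemm:A}(i). By \rref{th:main}, the kernel of $I_n(d)\to\Mcc_{n,d}$ is $I_n(d-1)$. Hence (ii) follows from \rref{prop:small}.

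Assume that $n\geq2d$. A monomial of base dimension at most $d$ in the variables $\ell_i,a_{i,1}$ with $i\geq1$ has dimension at most $n$. Therefore every element of $\Mcc[v^{-1}]$ of dimension $n$ and base dimension at most $d$ belongs to $\Mcc$. In this case (iii) follows from (i), since $x_1=2v$.

Let now $e>n/2$. The group $\Mcc_{n,e}$ has a basis consisting of the monomials $v^{n-e-l(\gamma)}\ell_\beta\prod_ja_{\gamma_j,1}$, where $|\beta|+|\gamma|=e\leq n-l(\gamma)$. Such a monomial is congruent modulo $\fa^{l(\beta)+l(\gamma)+1}$ to the component of $w_n(\beta,\gamma)$ in $\Mcc_{n,e}$. So these components also form a basis of $\Mcc_{n,e}$, and (iii) follows from (ii) by induction on $d$.
\end{proof}

\begin{remark}
Let $1\leq d\leq n$. By (iii), the group $I_n(d)$ contains all elements of dimension $n$ and base dimension at most $d$ of the largest ring in \eqref{eq:bound} when $n\geq2d$. This fails when $n<2d$: as $v$ does not divide $x_2$, we have $t^{2d-n}x_2^d\notin\Mcc$.

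Likewise $I_n(d)\subset\Zz[x_1,\ldots]$ only if $n\geq3d$. For $2d\leq n<3d$ consider $t^{3d-n}x_3^d$. For $n<2d$, use (ii) and the fact that a polynomial of dimension $n$ in the $x_i$ has base dimension at most $n/2$.
\end{remark}

\subsection{Actions of the multiplicative group}

\begin{corollary}
\label{cor:Gm}
For all $n,d\in\Nn$, the group $I_n(d)$ is generated by the classes of $n$-dimensional $\Gm$-varieties $X$ such that $X^{\Gm}=X^{\mud}$ has dimension at most $d$.
\end{corollary}
\begin{proof}
For $p=2$ the basic varieties are linear. Lift the weights of $V$ to $\{0,1\}$ and those of $W$ to $\{0,-1\}$. This extends the actions on $\Pp(V)$ and $H(V,W)$ to $\Gm$ without changing the fixed loci. We conclude by \rref{th:main}.
\end{proof}

\begin{para}
\label{p:E}
The ring $\inv\subset\Hh_{\mud}(k)$ is generated by the equivariant classes of the $\mud$-varieties. In every characteristic, the assignment $X\mapsto(\nu(X),\lc X\rc)$ induces an injective ring morphism $\inv\to\Mcc\times\Laz$, by \cite[(2.2.3), (7.1.1), (7.1.5)]{H1}.

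Let $\Ec_n$ be the group of pairs $(y,\lambda)\in\invh_n\times\Laz_n$ such that the symbol of $\rho(y)$ is $\lambda\bmod2$. The ring $\Ec=\bigoplus\Ec_n$ does not depend on $k$, by \rref{cor:indep}. We have $\inv\subset\Ec$ by \rref{prop:int}, with equality when $\carac k\neq2$ by \cite[(7.1.8)]{H1}.

Let $\Tc\subset\inv$ be the subring generated by the actions which extend to $\Gm$. It contains the trivial actions, so that
\[
J=\{\lambda\in\Laz\mid(0,2\lambda)\in\Tc\}
\]
is a graded ideal of $\Laz$. By \rref{cor:Gm}, every element of $\Ec_n$ is the sum of an element of $\Tc$ and an element $(0,2\lambda)$ with $\lambda\in\Laz_n$.
\end{para}

\begin{lemma}
\label{lemm:J}
We have $\Laz=\Zz[\lc\Pp^1\rc,\lc\Pp^2\rc]+J$.
\end{lemma}
\begin{proof}
By \rref{p:omega}, it suffices to show that $\omega_n\in c_{(n)}(J_n)$ for $n\geq3$.

Let $Y$ be a $\Gm$-variety of pure dimension $n$, with a smooth equivariant morphism to $\Pp^1$, on which $\Gm$ acts with weight one. Let $Y'\to\Pp^1$ be the pullback of $Y$ along $z\mapsto z^2$, with the action $s\cdot(z,y)=(sz,s^2\cdot y)$. The $\mud$-fixed locus of $Y'$ consists of the fibres $Y_0$ and $Y_\infty$, which have trivial normal bundles and the same Chern numbers. Hence $\nu(Y')=x_1\lc Y_0\rc$.

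The class of $Y'-\Pp(\sigma^0\oplus\sigma)\times Y_0$, where the action on $Y_0$ is trivial, is thus of the form $(0,2\lambda)$ with $\lambda\in J_n$. The number $c_{(n)}(Y)$ can be computed with the relative tangent bundle, so that $c_{(n)}(Y')=2c_{(n)}(Y)$. Therefore $c_{(n)}(\lambda)=c_{(n)}(Y)$.

Let now $\Gm$ act on $\Pp^a$ with weights $(1,0,\ldots,0)$, where $2\leq a<n$. Let $Z\to\Pp^a$ be an equivariant projective bundle with $\dim Z=n$. Pulling it back to the blow-up of $\Pp^a$ along $\{z_0=z_1=0\}$ gives a variety $Y$ as above, birational to $Z$. Using the tangent bundle of $Z$ relative to $\Pp^a$, we see that $c_{(n)}(Y)=c_{(n)}(Z)$.

Taking for $Z$ a Milnor hypersurface, we obtain $\binom{n+1}{a}\in c_{(n)}(J_n)$ for $2\leq a\leq(n+1)/2$. Finally take $Z=\Pp(\Oc(1)\oplus\Oc^{n-2})\to\Pp^2$. Let $\xi$ be the relative hyperplane class and $\eta$ that of $\Pp^2$. Then $\deg\xi^{n-i}\eta^i=(-1)^i$ for $i\leq2$, and
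\[
c_{(n)}(Z)=-\deg\big((\xi+\eta)^n+(n-2)\xi^n\big)=1-\binom n2=(n+1)-\binom{n+1}{2}.
\]
So $n+1\in c_{(n)}(J_n)$ as well, and the lemma follows from the definition of $\omega_n$.
\end{proof}

\begin{para}
\label{p:Lef}
We use the Lefschetz formula \cite[Th\'eor\`eme 3.5]{Tho}. For a vector bundle $E$ over a variety $X$, equivariant under $\Gm$ or $\mud$, it states that
\[
\chi(X,E)=\sum_F\chi\big(F,\,E|_F\cdot\lambda_{-1}(N_X|_F^\vee)^{-1}\big),
\]
where $F$ runs over the fixed components. This holds in $\mathbb{Q}(\sigma)$ in the case of $\Gm$, and in $\mathbb{Q}$ after setting $\sigma=-1$ in the case of $\mud$.

For a $\mud$-variety $X$, write $\chi(X,\Omega^i)=\chi_i^+(X)+\chi_i^-(X)\sigma$. The sum $\chi_i^++\chi_i^-$ depends only on $\lc X\rc$, by the Riemann--Roch theorem. The difference $\chi_i^+-\chi_i^-$ depends only on $\nu(X)$, by the Lefschetz formula. So $\chi_i^-$ is defined on $\inv$, and
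\begin{equation}
\label{eq:chi}
\chi_i^-(0,2\lambda)=\chi(\lambda,\Omega^i)\quad\text{whenever }(0,2\lambda)\in\inv.
\end{equation}
\end{para}

\begin{theorem}
\label{th:Gm}
An element $x\in\inv_n$ belongs to $\Tc$ if and only if $\chi_i^-(x)=0$ for all $i$.
\end{theorem}
\begin{proof}
The necessity is the classical rigidity of the $\chi_y$-genus \cite{AH,Ko70}. Indeed, for a $\Gm$-variety and $E=\Omega^i$, each term of the Lefschetz formula is a rational function of $\sigma$ which is regular at $0$ and $\infty$. Their sum is a Laurent polynomial, hence a constant.

Conversely, by \rref{p:E} and \rref{lemm:J}, we may subtract from $x$ an element of $\Tc$ and assume that $x=(0,2\lambda)$, where $\lambda\in\Zz[\lc\Pp^1\rc,\lc\Pp^2\rc]$ has dimension $n$. By \eqref{eq:chi}, the ring morphism $\sum_i\chi(-,\Omega^i)(-y)^i$ vanishes on $\lambda$. It sends $\lc\Pp^1\rc^{n-2j}\lc\Pp^2\rc^j$ to $(1+y)^{n-2j}(1+y+y^2)^j$. These polynomials are linearly independent, since they have distinct orders at $y=-1$. Thus $\lambda=0$.
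\end{proof}

\subsection{Characteristic two}

We now assume that $\carac k=2$. A $\mud$-action on a scheme is then a $\Zz/2$-grading of its structure sheaf. The projection onto the odd part is a vector field, whose zero scheme is the fixed locus. We denote by $\chi\colon\Laz\to\Zz$ the Euler number $X\mapsto\deg c_{\dim X}(T_X)$.

\begin{lemma}
\label{lemm:Euler}
Every $\mud$-variety $X$ satisfies $\chi(X)=\chi(X^{\mud})$.
\end{lemma}
\begin{proof}
The zero scheme $X^{\mud}$ of the vector field is smooth. By the excess intersection formula \cite[Theorem 6.3, \S14.1]{Ful}, the integer $\chi(X)$ is the degree of the top Chern class of the excess bundle $T_X|_{X^{\mud}}/N_X$. This bundle has the same class in $K_0$ as $T_{X^{\mud}}$.
\end{proof}

The surface below is an instance of the construction of Enriques surfaces by Bombieri--Mumford \cite{BM}. Over an algebraically closed field, a general supersingular Enriques surface is known to carry a $\mud$-action \cite{EHS}, \cite[Example 5.6]{Mar}. We need an example over the prime field, and verify its properties directly.

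\begin{lemma}
\label{lemm:Enriques}
There is a $\mud$-surface $\Sigma$ over $\mathbb{F}_2$ such that $\chi(\Sigma,\Oc_\Sigma)=1$, whose fixed locus is finite of degree $12$.
\end{lemma}
\begin{proof}
In $\Pp^5$ with coordinates $s_1,s_2,s_3,y_1,y_2,y_3$, let $Y$ be defined by the quadrics
\[
y_3^2+s_1s_2,\qquad y_2^2+s_1^2+s_1y_3+s_3y_1,\qquad y_1^2+s_2y_3+s_3y_2.
\]
The map $(s_1:s_2:s_3)\colon Y\to\Pp^2$ is finite. So $Y$ is a complete intersection surface, and $\chi(Y,\Oc_Y)=2$. The derivation $\delta=\sum s_i\,\partial/\partial y_i$ kills the three quadrics. Let $\Sigma$ be the finite $\Pp^2$-scheme with structure sheaf $\ker\delta\subset\Oc_Y$. Declare $s_1,s_2,y_3$ even and $s_3,y_1,y_2$ odd. Then the quadrics are even and $\delta$ is odd, so that $\mud$ acts on $\Sigma$.

On the chart $s_i=1$, put $w=y_i^2$, and $z_l=y_l+s_ly_i$ for $l\neq i$. The coordinate ring of this chart of $\Pp^5$ is free with basis $1,y_i$ over $\mathbb{F}_2[s_l,z_l,w]$, and $\delta=\partial/\partial y_i$. The quadrics become
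\[
\begin{array}{llll}
i=1:&z_3^2+s_3^2w+s_2,&z_2^2+s_2^2w+1+z_3,&w+s_2z_3+s_3z_2,\\
i=2:&z_3^2+s_3^2w+s_1,&w+s_1^2+s_1z_3+s_3z_1,&z_1^2+s_1^2w+z_3,\\
i=3:&w+s_1s_2,&z_2^2+s_2^2w+s_1^2+z_1,&z_1^2+s_1^2w+z_2.
\end{array}
\]
These are thus equations for $\Sigma$ in $\mathbb{A}^5$, and the sequence
\[
0\to\Oc_\Sigma\to\Oc_Y\xrightarrow{\delta}\Oc_\Sigma\to0
\]
is exact. Therefore $\chi(\Sigma,\Oc_\Sigma)=1$.

Let us check smoothness. For $i=1$, the first two differentials are $ds_2+s_3^2dw$ and $dz_3+s_2^2dw$. Modulo these, the third is
\[
(1+z_3s_3^2+s_2^3)\,dw+s_3\,dz_2+z_2\,ds_3.
\]
At a singular point we would have $s_3=z_2=0$ and $s_2^3=1$. The third equation then gives $w=s_2z_3$, and the second gives $1=0$.

For $i=2$, it suffices to consider the points with $s_1=0$. There the first and third differentials are $ds_1+s_3^2dw$ and $dz_3$. Modulo these, the second is $(1+z_3s_3^2)\,dw+s_3\,dz_1+z_1\,ds_3$, which is nonzero. For $i=3$, it suffices to consider the points with $s_1=s_2=0$, where the differentials are $dw,dz_1,dz_2$.

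The fixed locus is smooth, and is defined by the vanishing of the odd affine coordinates. For $i=1$ these are $s_3,z_2$. We find $s_2=z_3^2$, $w=z_3^3$ and $z_3^7+z_3+1=0$, which gives seven geometric points. For $i=2$ they are $s_3,z_1$, and there is one fixed point with $s_1=0$. For $i=3$ they are $s_1,s_2$. We find $w=0$, $z_1=z_2^2$ and $z_2=z_1^2$, which gives four more points.
\end{proof}

Let $\varphi\colon\Mcc\to\Laz$ be the ring morphism sending $\lc N\to F\rc$ to $\lc F\rc$. Recall from \rref{p:E} that $\Ec$ is the cobordism ring of involutions over any field of characteristic not two.

\begin{theorem}
\label{th:char2}
If $\carac k=2$, then for every $n\in\Nn$
\[
\inv_n=\{(y,\lambda)\in\Ec_n\mid\chi(\varphi(y))=\chi(\lambda)\}.
\]
The ring $\inv$ is generated by $\Tc$ and the class of $\Sigma$.
\end{theorem}
\begin{proof}
One inclusion is \rref{lemm:Euler}. Write $P_i=\lc\Pp^i\rc$. We have $\nu(\Sigma)=12v^2=3x_1^2$, and $\chi(\Sigma)=12$ by \rref{lemm:Euler}. The group $\Laz_2$ has the basis $P_1^2,P_2$. Comparing Euler numbers and the numbers $\chi(-,\Oc)$, we find $\lc\Sigma\rc=9P_1^2-8P_2$. So the class of $\Sigma-3\,\Pp(\sigma^0\oplus\sigma)^2$ is $(0,2\kappa)$, where $\kappa=3P_1^2-4P_2$.

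Let $x\in\Ec_n$ satisfy the equation of the statement. By \rref{p:E} and \rref{lemm:J}, after subtracting an element of $\Tc$ we may assume that $x=(0,2f(P_1,P_2))$, where $f$ is a weighted homogeneous polynomial with integer coefficients. The equation reads $f(2,3)=0$. By Gauss's lemma, $f(P_1,P_2)$ is a multiple of $\kappa$. Hence $x$ is the product of $(0,2\kappa)$ with the class of a virtual variety with trivial action.
\end{proof}

\end{document}
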